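\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\dif}{\mathrm{d}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\mf}{\mathscr{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mt}{\mathbb{T}^N}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\id}{Id}
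\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Smooth solutions for a stochastic mean curvature flow]{Smoothness and pathwise uniqueness for a stochastic mean curvature flow of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider periodic graphs in $\R^{N+1}$ whose normal velocity is the mean curvature plus a spatially constant white noise of intensity $\rho$. For every $N$, every $\rho>0$ and initial data that are continuous or lie in $W^{1,N}$, we prove that there is a unique global pathwise solution. Almost surely it is smooth in space at all positive times. For data in $W^{1,p}$, $p\ge1$, a smooth pathwise solution exists if $(N-2)(\rho-2)<2p$. Up to the endpoint, this is exactly the range in which the $W^{1,p}$ energy is a supermartingale. For fixed $p$ and large $N$ and $\rho$ the problem is ill-posed in $W^{1,p}$. The main tool is an oscillation estimate for the gradient in which the driving path enters only through its oscillation.
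\end{abstract}

\maketitle

\section{Introduction}

A hypersurface moves by mean curvature if its normal velocity is the sum of its principal curvatures. Such an evolution usually runs into singularities. Graphs are an exception: Ecker and Huisken \cite{EH} showed that a locally Lipschitz entire graph becomes smooth at once and stays smooth. Kawasaki and Ohta \cite{KO} added a random forcing in order to describe thermal fluctuations of interfaces, and one may ask how much of the deterministic picture survives.

The simplest geometric forcing pushes all points in the normal direction by the same Brownian motion $W$. For the graph of a function $u$ over the torus $\mt=\R^N/\Z^N$ this gives
\begin{equation}\label{eq:smcf}
\dif u=H(\nabla u)\diver\Big(\frac{\nabla u}{H(\nabla u)}\Big)\dif t+\sqrt\rho\,H(\nabla u)\circ\dif W,\qquad u(0)=u_0,
\end{equation}
where $H(q)=\sqrt{1+|q|^2}$ and $\rho>0$. The noise has the same parabolic scaling as the curvature term, so it does not become small at small scales. Acting alone, it moves the graph to its parallel surfaces and thereby creates edges.

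Two theories apply to \eqref{eq:smcf}. For continuous data, the theory of Lions and Souganidis \cite{LS1,LS2} provides a unique continuous stochastic viscosity solution, whose long-time behavior is studied in \cite{GGLS}. For related equations with a quadratic Hamiltonian, Gassiat and Gess \cite{GG} obtained $C^{1,1}$ bounds that hold as long as certain reflected processes are positive. Regular solutions of the geometric law on a short random time interval were constructed by Dirr, Luckhaus and Novaga \cite{DLN}.

The second theory rests on energy estimates. For $N=1$ it gives well-posedness, see \cite{ER,GR,DG}. Hofmanov\'a, R\"oger and von Renesse \cite{HRR} proved that weak martingale solutions exist for $N=2$, $u_0\in H^1$ and $\rho=1$, and noted that their result extends to $\rho<2$. Dabrock, Hofmanov\'a and R\"oger \cite{DHR} treated all $N$ for $\rho=1$ and Lipschitz data. Their martingale solutions have bounded gradient and square integrable Hessian. They left open whether these solutions are unique and whether they agree with the viscosity solution. Martingale solutions have also been constructed for spatially colored noise by Dabrock \cite{Da} and, for a different noise amplitude and $H^1$ data, by Wu and Zhang \cite{WZ}.

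Here we show that the noise never creates a singularity, whatever $N$ and $\rho$ are, and we answer both questions of \cite{DHR} affirmatively. In the setting of \cite{HRR}, that is for $N=2$ and $u_0\in H^1$, we obtain for every $\rho>0$ a solution on the given probability space which is smooth for $t>0$ and unique among strong solutions. For $\rho\le2$ we obtain smooth pathwise solutions in every dimension from data in $W^{1,1}$. One might hope that $H^1$ data suffice for all $N$ and all $\rho$, but we show that the problem is then ill-posed in general.

\section{Mathematical framework and main results}

We fix $T>0$, a stochastic basis $(\Omega,\mf,(\mf_t),\PP)$ satisfying the usual conditions and a real $(\mf_t)$-Wiener process $W$. Functions on $\mt$ are identified with periodic functions on $\R^N$. Put
\[
w(q)=q/H(q),\qquad a(q)=\id-w(q)\otimes w(q),\qquad |e|_a^2=e\cdot ae,
\]
so that $w'=a/H$. When no argument is shown, $H$, $w$ and $a$ are evaluated at $\nabla u$. The shape operator, the mean curvature and the scalar curvature of the graph are
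\[
A=(\partial_jw_i)=\frac{a\,\D^2u}{H},\qquad v=\tr A,\qquad \cR=v^2-|A|^2,\quad\text{where } |A|^2:=\tr(A^2).
\]
Note that $v^2\le N|A|^2\le N|\D^2u|^2$. With $\cL u=Hv=a:\D^2u$, the It\^o form of \eqref{eq:smcf} is
\begin{equation}\label{eq:ito}
\dif u=\Big(\cL u+\frac\rho2\,w\cdot\D^2u\,w\Big)\dif t+\sqrt\rho\,H\,\dif W .
\end{equation}
We use the regularity class of \cite{DHR}, but only for positive times and without moments.

\begin{defin}\label{def:sol}
An adapted process $(u(t))_{t\in(0,T]}$ is a \emph{strong solution} if, for every $s\in(0,T)$, almost surely
\[
u\in C(\mt\times[s,T])\cap L^\infty(s,T;W^{1,\infty}(\mt))\cap L^2(s,T;H^2(\mt))
\]
and \eqref{eq:ito} holds in $L^2(\mt)$ on $[s,T]$.
\end{defin}

Let $\cX=C(\mt)+W^{1,N}(\mt)$, normed by the infimum of $\|g_1\|_\infty+\|g_2\|_{W^{1,N}}$ over all decompositions $g=g_1+g_2$. For $N\ge2$ this space contains unbounded functions, so we state the initial condition in terms of the mean $(g)_r(x)$ of $g$ over $B_r(x)$:
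\begin{equation}\label{eq:init}
\|u(r^2)-(u_0)_r\|_\infty\to0\quad\text{in probability as }r\to0 .
\end{equation}
For continuous $u_0$ this just says that $u(t)\to u_0$ uniformly, in probability.

\begin{thm}\label{thm:main}
Let $N\ge1$, $\rho>0$ and let $u_0$ be an $\mf_0$-measurable random variable in $\cX$.
\begin{enumerate}
\item There is a strong solution $u$ satisfying \eqref{eq:init}, and it is unique up to indistinguishability. Almost surely $u\in C((0,T];C^\infty(\mt))$.
\item Every strong solution that converges to $u_0$ in $\cX$ in probability as $t\to0$ equals $u$.
\item If $\mf_0$-measurable data converge to $u_0$ in $\cX$ in probability, the solutions converge to $u$ in $C(\mt\times[\tau,T])$ in probability for every $\tau>0$.
\item If $u_0$ is continuous, $u$ is the stochastic viscosity solution of \eqref{eq:smcf}.
\end{enumerate}
\end{thm}

Below the exponent $N$ we have the following result.

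\begin{thm}\label{thm:energy}
Let $N\ge1$, $\rho>0$ and $p\in[1,\infty)$ satisfy
\begin{equation}\label{eq:range}
(N-2)(\rho-2)<2p .
\end{equation}
Let $u_0$ be $\mf_0$-measurable in $W^{1,p}(\mt)$ with $\mathcal E_0:=\E\int H(\nabla u_0)^p\,\dif x<\infty$. Then there is a strong solution $u$ with paths in $C((0,T];C^\infty(\mt))$ such that
\begin{equation}\label{eq:weak}
\begin{split}
\langle u(t),\varphi\rangle=\langle u_0,\varphi\rangle&-\frac\rho2\int_0^t\langle\nabla u,\nabla\varphi\rangle\,\dif s+\Big(1-\frac\rho2\Big)\int_0^t\langle Hv,\varphi\rangle\,\dif s\\
&+\sqrt\rho\int_0^t\langle H,\varphi\rangle\,\dif W
\end{split}
\end{equation}
for all $\varphi\in C^\infty(\mt)$. With $c_0=c_0(N,\rho,p)>0$ it satisfies, for $t\in(0,T]$ and $M>0$,
\begin{equation}\label{eq:energy}
\begin{gathered}
\E\int H(\nabla u(t))^p\,\dif x+c_0\,\E\int_0^t\!\!\int H^p|A|^2\,\dif x\,\dif s\le\mathcal E_0,\\
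\PP\Big(\sup_{0<t\le T}\int H^p\,\dif x>M\Big)\le\frac{\mathcal E_0}M .
\end{gathered}
\end{equation}
If $p>1$, then $u(t)\to u_0$ in $W^{1,p}$ in probability as $t\to0$. If $p\ge N$, then $u$ is the solution of Theorem \ref{thm:main}.
\end{thm}

\begin{rem}
Condition \eqref{eq:range} always holds if $N\le2$ or $\rho\le2$. For $p=2$ and $N\ge3$ it reads $\rho<2N/(N-2)$. If $p=2$ and $u_0\in L^2(\Omega;H^1)$, then \eqref{eq:energy} and \eqref{eq:weak} with $\varphi=1$ give all the integrability required in \cite[Definition 2.1]{HRR}. Thus the main theorem of \cite{HRR} is contained in the case $N=p=2$. The solutions of \cite{DHR} are continuous in $H^1$ and uniformly Lipschitz in space, so parts (i), (ii) and (iv) of Theorem \ref{thm:main} apply to them.
\end{rem}

The last result shows that \eqref{eq:range} is sharp for the energy, up to the endpoint, and that some relation between $N$, $\rho$ and $p$ is needed for well-posedness.

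\begin{thm}\label{thm:sharp}
Let $p\in[1,\infty)$.
\begin{enumerate}
\item If $(N-2)(\rho-2)>2p$, there is $u_0\in C^\infty(\mt)$ for which $\int H(\nabla u)^p\,\dif x$ is not a supermartingale.
\item If $N\ge N_0(p)$ and $\rho\ge8N^2$, there are $g_n\in C^\infty(\mt)$ with $\|g_n\|_{W^{1,p}}\to0$ whose solutions satisfy, almost surely, $\min_xu_n(x,t)\to\infty$ for every $t\in(0,T]$.
\end{enumerate}
\end{thm}

We now outline the proofs. In Section \ref{sec:reg} we replace $\sqrt\rho\,W$ by a smooth path $\xi$. The noise moves a point $X$ of the graph along the normal $\nu$ and leaves $\nu$ and $X-\xi\nu$ unchanged. Inverting these characteristics, as in \cite{LS1,DLN}, requires a curvature bound. We avoid the inversion and use functions of $X-\xi\nu$ and $\nu$ as barriers. Together with convex functions of the gradient, familiar from the classical H\"older gradient estimate \cite[Chapter XII]{Li}, they show that the oscillation of $\nabla u$ drops by a fixed factor at each scale at which the rescaled path is bounded. A Brownian path has this property at half of all scales, simultaneously for all times. Hence $\nabla u$ is H\"older continuous. The noise is then subcritical, and smoothness follows.

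In Section \ref{sec:limit} we pass to Brownian paths. In Section \ref{sec:unique} we show that the same barriers apply to every strong solution, which leads to uniqueness. Unbounded data are treated in Section \ref{sec:crit}, where the noise itself removes thin spikes, and in Section \ref{sec:energy} by a De Giorgi iteration. Section \ref{sec:counter} contains the proof of Theorem \ref{thm:sharp}.

\begin{rem}
Three questions are not settled here. We do not prove uniqueness for general data in $W^{1,p}$ with $p<N$. We do not prove that every weak solution in the sense of \cite{HRR} is a strong solution. Finally, for $p<N$ there is a gap between \eqref{eq:range} and the range of Theorem \ref{thm:sharp}(ii).
\end{rem}

\section{Regularized equation}\label{sec:reg}

For $\xi\in C^\infty(\R)$ and $g\in C^\infty(\mt)$ consider
\begin{equation}\label{eq:reg}
\partial_tu=\cL u+H(\nabla u)\,\dot\xi,\qquad u(0)=g .
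\end{equation}
By the maximum principle $\|\nabla u(t)\|_\infty$ does not increase. The equation is therefore uniformly parabolic and has a unique global smooth solution, see \cite[Chapter XII]{Li}. For two solutions, $\max(u-\bar u)$ does not increase. In particular, every modulus of continuity of $g$ is preserved. The equation is invariant under $(u,\xi)\mapsto(-u,-\xi)$ and under the scaling $r^{-1}u(rx,r^2t)$, $r^{-1}\xi(r^2t)$.

For a continuous path $\xi$ on $\R$ we define
\[
\omega_k(t)=2^k\osc_{[t-2\cdot4^{-k},\,t]}\xi,\qquad [\xi]=\sup_{t\in\R}\,\sup_{n\ge1}\,\frac1n\sum_{k=1}^n\omega_k(t).
\]
The seminorm $[\xi]$ is lower semicontinuous under uniform convergence and does not increase under mollification. Since $\omega_n\le n[\xi]$, it controls the $\beta$-H\"older seminorm $|\xi|_\beta$ on $[0,T]$ for every $\beta<1/2$. The goal of this section is the following estimate.

\begin{thm}\label{thm:apriori}
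If $\osc g\le m$ and $[\xi]\le K$, then for all $k\ge1$ and $0<\tau\le t\le T$
\[
\|\D^ku(t)\|_\infty\le C(N,T,m,K,k,\tau).
\]
\end{thm}

\subsection{Barriers}

The first lemma uses the two-point method of Andrews and Clutterbuck \cite{AC}. Its bound does not depend on $\xi$.

\begin{lemma}\label{lem:lip}
If $\osc g\le m$ and $t>0$, then $\|\nabla u(t)\|_\infty\le C(m,t)$.
\end{lemma}

\begin{proof}
We may assume $m>0$. Let $f(z,t)$ solve $\partial_tf=f''$ on $\R$ with $f(z,0)=(z-m)_+-(-z-m)_+$. For $t>0$ it is odd, $0<f'<1$, and $f''>0$ on $z>0$. We claim that
\[
Z(x,x',t)=f\big(u(x,t)-u(x',t),t\big)-|x-x'|\le0 .
\]
This holds at $t=0$. If it fails, $Z$ has a positive maximum on $\R^{2N}\times[0,T]$, at which $t>0$ and $u(x,t)>u(x',t)$. There both gradients equal $q=e/f'$, where $e=(x-x')/|x-x'|$. Hence the terms with $\dot\xi$ cancel in $\partial_tZ$, and $|q|>1$. Let $X=\D^2u(x,t)-\D^2u(x',t)$. Varying $(x,x')$ in the direction $(e',e')$ with $e'\perp e$ gives $e'\cdot Xe'\le0$. The direction $(e,-e)$ gives $f'\,e\cdot Xe\le-4|q|^2f''$. Therefore
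\[
0\le\partial_tZ=f''+f'a(q):X\le f''\big(1-4|w(q)|^2\big)<0,
\]
a contradiction. Letting $x'\to x$ we find $|\nabla u|\le1/f'(0,t)$.
\end{proof}

\begin{lemma}\label{lem:ball}
Let $s<t$ and $r,R>0$. Suppose that $R(\tau):=R+\xi(\tau)-\xi(s)-N(\tau-s)/r$ exceeds $r$ for all $\tau\in[s,t]$. Then
\begin{equation}\label{eq:ball}
u(x,t)\ge\min_{\bar B_R(x')}u(\cdot,s)-R\qquad\text{whenever }|x-x'|\le R(t).
\end{equation}
In particular, with $\delta=\delta(s,t):=\osc_{[s,t]}\xi+2\sqrt{N(t-s)}$ we always have
\begin{equation}\label{eq:speed}
\min_{\bar B_\delta(x)}u(\cdot,s)-\delta\le u(x,t)\le\max_{\bar B_\delta(x)}u(\cdot,s)+\delta .
\end{equation}
\end{lemma}

\begin{proof}
Consider the balls in $\R^{N+1}$ with center $(x',\min_{\bar B_R(x')}u(\cdot,s)-R)$ and radius $R(\tau)-\eps>r$, for small $\eps>0$. At time $s$ the ball lies strictly below the graph. At a first contact, its upper hemisphere $h$ would touch $u$ from below at a point of finite slope, and there
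\[
\partial_\tau u\le\partial_\tau h=H\Big(\dot\xi-\frac Nr\Big)<H\Big(\dot\xi-\frac N{R(\tau)-\eps}\Big)=H\dot\xi+\cL h\le\partial_\tau u .
\]
So there is no contact, which gives \eqref{eq:ball}. For \eqref{eq:speed} take $r=\sqrt{N(t-s)}$, let $R\downarrow\delta$ and use the symmetry.
\end{proof}

\subsection{H\"older continuity of the gradient}

This subsection will also be applied to strong solutions. We therefore assume only that $\xi$ and $u$ are continuous, that $|\nabla u|\le L$ and that $\D^2u$ is locally square integrable. Put $\lambda=1/(1+L^2)$, $b=-2Aw$ and $J=(x,u,\nabla u)$. For $F=G(J,t,\xi(t))$ with a $C^2$ function $G(x,u,q,t,r)$, define almost everywhere
\begin{align*}
\cP F&=G_t-b\cdot(G_x+G_u\nabla u)-\sum_{i,j}a_{ij}\,\D_J^2G(\partial_iJ,\partial_jJ),\\
\cD F&=G_r+G_u/H-w\cdot G_x .
\end{align*}
The operator $\cP$ obeys the chain rule
\[
\cP\,\Theta(F_1,\dots,F_n)=\sum_k\Theta_k\,\cP F_k-\sum_{k,l}\Theta_{kl}\,\nabla F_k\cdot a\nabla F_l .
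\]
If $u$ is a smooth solution of \eqref{eq:reg}, then
\begin{equation}\label{eq:lin}
\big(\partial_t-a:\D^2-(b+\dot\xi w)\cdot\nabla\big)F=\cP F+\dot\xi\,\cD F .
\end{equation}
Indeed, the operator on the left is the linearization of \eqref{eq:reg}. It maps $\nabla u$ to $0$, $x$ to $-b-\dot\xi w$, and $u$ to $-b\cdot\nabla u+\dot\xi/H$.

We call $F$ \emph{invariant} if $F=\Theta(y,z,\nabla u,t)$ with smooth $\Theta$, where
\[
y=x+\xi w,\qquad z=u-\xi/H .
\]
Then $\cD F=0$. For a constant vector $q$ with $|q|\le L$, the definitions and the identity $|w|^2+H^{-2}=1$ give
\begin{equation}\label{eq:calc}
\begin{gathered}
|\nabla y-\id|\le|\xi||\D^2u|,\qquad |\cP y|\le C\big(|\D^2u|+|\xi||\D^2u|^2\big),\\
\partial_i(z-q\cdot y)=(\nabla u-q)\cdot\partial_iy,\\
|\cP(z-q\cdot y)|\le C\big(|\nabla u-q||\D^2u|+|\xi||\D^2u|^2\big),\\
2\lambda|\D^2u|^2\le-\cP|\nabla u-q|^2\le2|\D^2u|^2 ,
\end{gathered}
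\end{equation}
with $C=C(N,L)$.

\begin{defin}
The pair $(u,\xi)$ satisfies the \emph{maximum principle} on a time interval if the following holds for every ball $B\subset\R^N$, every subinterval $(t_1,t_2)$ and every invariant $F$. If $\cP F\le0$ a.e.\ in $B\times(t_1,t_2)$ and $F\le0$ a.e.\ near the parabolic boundary, then $F\le0$ a.e.\ in $B\times(t_1,t_2)$.
\end{defin}

By \eqref{eq:lin}, smooth solutions have this property. It is unaffected by translations, by scaling and by adding a constant to $\xi$. Below, $\osc\nabla u$ denotes the diameter of the essential range of $\nabla u$.

\begin{lemma}\label{lem:osc}
Let $(u,\xi)$ satisfy the maximum principle on $[-2,0]$, with $|\nabla u|\le L$ and $\osc_{[-2,0]}\xi\le K$. There are $R\ge2$ and $\theta<1$, depending only on $N,K,L$, such that
\[
\osc_{B_1\times(-1,0)}\nabla u\le\theta\osc_{B_R\times(-2,0)}\nabla u .
\]
\end{lemma}

\begin{proof}
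All constants depend only on $N,K,L$. We normalize $\xi(-2)=0$.

\emph{Step 1: A caloric function.} For $|q|\le L$ and $|x_*|=1$ let $k$ be the heat kernel of $\partial_t-a(q):\D^2$, and let $\psi(y,t)=k(y-x_*,t+2+\tau)$ with $\tau\in(0,1]$. We choose first $\kappa>0$, then $R\ge2$ and then $\tau$ such that, for all such $q$ and $x_*$,
\begin{align*}
\psi&\ge5\kappa&&\text{if }|y|\le1+K,\ -1\le t\le0,\\
\psi&\le\kappa&&\text{if }|y|\ge R-1-K,\ -2\le t\le0,\\
\psi&\le\kappa&&\text{if }|y-x_*|\ge1/8,\ t=-2 .
\end{align*}

\emph{Step 2: Choice of $q$ and $x_*$.} Let $D\in(0,2L]$ be the oscillation of $\nabla u$ on the large cylinder. Let $q_1,q_2$ lie in the essential range of $\nabla u$ on the small cylinder, with $|q_1-q_2|\ge D/2$, and let $e=(q_1-q_2)/|q_1-q_2|$. The two numbers $u(e,-2)-u(-e,-2)-2q_i\cdot e$ differ by at least $D$. After relabeling, the one with $i=1$ has modulus at least $D/2$.

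By compactness there is $c\in\R$ such that $(c,q_1)$ lies in the essential range of $(z-q_1\cdot y,\nabla u)$ on the small cylinder. Put
\[
h=\frac{z-q_1\cdot y-c}{D},\qquad d_1=\frac{|\nabla u-q_1|}D,\qquad d_2=\frac{|\D^2u|}D .
\]
On the large cylinder $d_1\le1$. Hence $h(\cdot,-2)=(u(\cdot,-2)-q_1\cdot x-c)/D$ is $1$-Lipschitz on $B_R$. It has modulus at least $1/4$ at one of the points $\pm e$, which we call $x_*$. So $|h(\cdot,-2)|\ge1/8$ on $B_{1/8}(x_*)$. We take $\psi$ as in Step 1 with $q=q_1$.

\emph{Step 3: The barrier.} Consider the invariant function
\[
F=\psi(y,t)-\kappa(t+4)-M_1\frac{h^2}{1+h^2}-M_2(t+2)d_1^2-M_3\Big(1-\frac{|\nabla u-q_2|^2}{D^2}\Big),
\]
where $M_1\ge65\sup\psi$ and $M_2,M_3>0$. The last two terms are nonpositive on the large cylinder. The sum of the first three is at most $-\kappa$ for $|x|\ge R-1$, and also for $t=-2$. As $t\to-2$ we have $y\to x$ and $z\to u(x,-2)$ uniformly on $B_R$. Hence $F\le0$ near the parabolic boundary.

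By \eqref{eq:calc}, the equation for $\psi$ and $|a-a(q_1)|\le Cd_1$,
\[
\cP\psi(y,t)\le C(d_1+d_2+d_2^2)\le\kappa+C(d_1^2+d_2^2),\qquad|\cP h|+|\nabla h|^2\le C(d_1^2+d_2^2).
\]
The function $h^2/(1+h^2)$ has bounded derivatives, so
\[
\cP F\le C(d_1^2+d_2^2)-M_2d_1^2+4M_2d_2^2-2\lambda M_3d_2^2 .
\]
This is nonpositive if first $M_2$ and then $M_3$ are large. The maximum principle gives $F\le0$. In the small cylinder there are sets of positive measure on which $h$ and $d_1$ are both arbitrarily small. Evaluating $F$ there yields
\[
5\kappa-4\kappa\le M_3\big(1-|q_1-q_2|^2/D^2\big).
\]
The claim follows with $\theta^2=\max\{1/4,1-\kappa/M_3\}$.
\end{proof}

\begin{prop}\label{prop:holder}
Let $(u,\xi)$ satisfy the maximum principle on $[s,T]$, with $|\nabla u|\le L$ and $[\xi]\le K$. Then for $\tau>0$ the gradient is H\"older continuous on $\mt\times[s+\tau,T]$. The exponent and the norm are controlled by $N,K,L,\tau$.
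\end{prop}

\begin{proof}
Take $R,\theta$ from Lemma \ref{lem:osc} with $2K$ in place of $K$. Fix integers $j,k_0\ge1$ with $2^j\ge R$ and $4^{-k_0}\le\tau$. Given $x$ and $t\ge s+\tau$, let $o_k$ be the oscillation of $\nabla u$ on $B_{2^{-k}}(x)\times(t-4^{-k},t)$. It is nonincreasing in $k$. By scaling, $o_k\le\theta o_{k-j}$ whenever $k\ge k_0+j$ and $\omega_k(t)\le2K$.

At least $n/2-k_0-j$ indices $k\le n$ satisfy both conditions, and a fraction $1/j$ of them lie in one residue class modulo $j$. Hence $o_n\le C\theta^{n/(2j)}$, and $\nabla u$ has a H\"older continuous representative. Since $u$ is continuous, this is the classical gradient at every time.
\end{proof}

For later use we record that, for smooth solutions of \eqref{eq:reg} with $\xi(0)=0$,
\begin{equation}\label{eq:t0}
|\nabla u(x,t)-\nabla g(y)|^2\le C_g\,t\qquad\text{as long as }\sup_{[0,t]}|\xi|\le c_g ,
\end{equation}
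where $c_g,C_g>0$ depend only on $g$. Indeed, for $|\xi|\le1$ we get from \eqref{eq:calc}
\[
\cP|\nabla u-\nabla g(y)|^2\le-\lambda|\D^2u|^2+C\big(1+|\D^2u|+|\xi||\D^2u|^2\big).
\]
This is bounded above when $|\xi|$ is small, and \eqref{eq:t0} follows from \eqref{eq:lin} and the maximum principle on $\mt$.

\subsection{Higher derivatives}

For smooth periodic $\phi$ and $|r|\,\|\D^2\phi\|_\infty<1$, the parallel surface at distance $r$ is the graph of the function $T_r\phi$ given by
\[
T_r\phi\big(x-rw(\nabla\phi(x))\big)=\phi(x)+r/H(\nabla\phi(x)).
\]
It is the classical solution of $\partial_rT_r\phi=H(\nabla T_r\phi)$ obtained by characteristics. The gradients of $\phi$ and $T_r\phi$ agree at corresponding points.

Let $u$ solve \eqref{eq:reg}, fix $t_0$ and normalize $\xi(t_0)=0$. As long as $|\xi|\,\|\D^2u\|_\infty\le1/2$, put $U(t)=T_{-\xi(t)}u(t)$. Then $U(y,t)=z$, $\nabla U(y,t)=\nabla u$ and $\D^2u=\D^2U(\id+\xi w'\D^2u)$. Moreover
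\[
\partial_tU=\partial_tz-\nabla u\cdot\partial_ty=\partial_tu-H\dot\xi=\cL u .
\]
Hence $U$ solves an equation without $\dot\xi$:
\begin{equation}\label{eq:U}
\partial_tU=\mathcal N(\xi,\nabla U,\D^2U),\qquad \mathcal N(r,q,X)=a(q):\big(\id-rXw'(q)\big)^{-1}X .
\end{equation}

\begin{lemma}\label{lem:higher}
Given $L$ and $\beta\in(0,1/2)$, there are $\eps_0\in(0,1/2)$ and $C_k$ with the following property. If $|\nabla u|\le L$ and $|\D^2u|\le M$ on $[t_0-r^2,t_0]\subset[0,T]$, and if $Mr\le\eps_0$ and $Mr^{2\beta}|\xi|_\beta\le\eps_0$, then $\|\D^{k+2}u(t_0)\|_\infty\le C_kMr^{-k}$ for all $k\ge1$.
\end{lemma}

\begin{proof}
By scaling and translation, let $r=1$, $t_0=0$ and $\xi(0)=0$. Then $U$ is defined on $[-1,0]$ and $U(0)=u(0)$. It suffices to estimate the derivatives at $x=0$. With $q_0=\nabla u(0,0)$, the function $\hat U=(U-u(0,0)-q_0\cdot y)/M$ solves
\[
\partial_t\hat U=\mathcal N(M\xi,q_0+M\nabla\hat U,\D^2\hat U).
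\]
We have $|\D^2\hat U|\le2$ and $|\partial_t\hat U|\le C$, so $|\nabla\hat U|\le C$ on $B_1\times(-1,0]$. There each $\partial_k\hat U$ solves a linear parabolic equation with bounded drift, whose leading coefficients are within $C\eps_0$ of $a(q_0)$.

If $\eps_0$ is small, the interior $W^{2,1}_m$ estimate with $m=2(N+2)$ carries over from constant coefficients by perturbation \cite[Chapter VII]{Li}. It bounds $\nabla\hat U$ and $\D^2\hat U$ in a H\"older norm on a smaller cylinder. As $M|\xi|_\beta\le1$, the coefficients are now H\"older continuous. The interior Schauder estimates \cite[Chapter IV]{Li}, applied to successive space derivatives, finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:apriori}]
Let $s=\tau/2$. By Lemma \ref{lem:lip} and Proposition \ref{prop:holder} there is $\alpha\in(0,1)$ with $\|\nabla u(t)\|_{C^\alpha}\le C$ for $t\ge s$. Fix $\beta<1/2$ with $2\beta>1-\alpha$. Let $(t-s)^\beta\|\D^2u(t)\|_\infty$ attain its maximum $\Lambda$ over $[s,T]$ at $t_0$, and put $M=2\|\D^2u(t_0)\|_\infty$. Then $|\D^2u|\le M$ on $[(s+t_0)/2,t_0]$.

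We claim that $\Lambda\le C$, and may assume $M\ge1$. Define $r\le1$ by $Mr^{2\beta}=\eps_0/(1+|\xi|_\beta)$. If $r^2>(t_0-s)/2$, then $\Lambda\le Mr^{2\beta}\le1$. Otherwise Lemma \ref{lem:higher} gives $\|\D^3u(t_0)\|_\infty\le CM/r$. By interpolation, $M\le C(h^{\alpha-1}+hM/r)$ for every $h>0$. Taking for $h$ a small multiple of $r$ we obtain
\[
M\le Cr^{\alpha-1}\le CM^{(1-\alpha)/(2\beta)} .
\]
The exponent is less than one, so $M\le C$ and the claim follows. Thus $\D^2u$ is bounded on $[3\tau/4,T]$. Lemma \ref{lem:higher} with a fixed small $r$ bounds the higher derivatives.
\end{proof}

\section{Passage to Brownian paths}\label{sec:limit}

\subsection{Compactness}

\begin{prop}\label{prop:S}
Let $[\xi]<\infty$, $g\in C(\mt)$ and $s\in[0,T)$. Let $g_n\to g$ and $\xi_n\to\xi$ uniformly, where $g_n,\xi_n$ are smooth and $\sup_n[\xi_n]<\infty$. Then the solutions of \eqref{eq:reg} started from $g_n$ at time $s$ converge in
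\[
C(\mt\times[s,T])\cap C((s,T];C^\infty(\mt)).
\]
The limit $S_{s,t}g$ depends only on $g$ and on the increments of $\xi$ in $[s,t]$. It is continuous in $(g,\xi)$ on sets where $[\xi]$ is bounded. For $s\le s'\le t$,
\begin{equation}\label{eq:contr}
S_{s',t}S_{s,s'}=S_{s,t},\qquad\max(S_{s,t}g-S_{s,t}\bar g)\le\max(g-\bar g).
\end{equation}
Theorem \ref{thm:apriori}, Lemma \ref{lem:ball} and, for smooth $g$, the bound \eqref{eq:t0} hold for the limit.
\end{prop}

\begin{proof}
The solutions share a modulus of continuity in space and, by \eqref{eq:speed}, in time. With Theorem \ref{thm:apriori} this gives compactness, and the estimates pass to every limit point $u$. So does \eqref{eq:U}: for each $t_0>s$ the function $U(t)=T_{\xi(t_0)-\xi(t)}u(t)$ solves \eqref{eq:U} classically near $t_0$. In particular $\partial_tU(t_0)=\cL u(t_0)$.

Let $u,\bar u$ be two functions in the above space with this property. At a maximum point of $T_r\phi-T_r\bar\phi$ the gradients agree, so the maximum does not depend on $r$. Hence $\max(u-\bar u)=\max(U-\bar U)$ near $t_0$. The right derivative of this quantity at $t_0$ is the largest value of $\cL u-\cL\bar u$ on the set of maximum points, which is nonpositive. Thus $\max(u-\bar u)$ does not increase, and $u$ is determined by this property and its initial value. This proves the convergence, the statement on dependence and \eqref{eq:contr}. Continuity in $(g,\xi)$ follows by the same compactness argument.
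\end{proof}

\subsection{Identification of the limit}

From now on $\xi=\sqrt\rho\,W$ on $[0,T]$, extended to $\R$ by its values at the endpoints.

\begin{lemma}
Almost surely $[\xi]<\infty$.
\end{lemma}

\begin{proof}
It suffices to treat a two-sided Brownian motion. For fixed $t$ let $Z_k$ be $2^k$ times its oscillation on $[t-2\cdot4^{-k},t-2\cdot4^{-k-1}]$. Then $\omega_k\le Z_k+\frac12\omega_{k+1}$, so
\[
\sum_{k=0}^n\omega_k(t)\le2\big(Z_0+\dots+Z_{n-1}+\omega_n(t)\big).
\]
The summands on the right are independent and have Gaussian tails, uniformly in $k,n,t$. By the exponential Chebyshev inequality, the left side exceeds $Cn$ with probability at most $8^{-n}$ if $C$ is large. By the Borel--Cantelli lemma, almost surely it is at most $Cn$ for all large $n$ and all $t\in4^{-n}\Z\cap[0,T+2]$. For general $t\in[0,T+1]$ and the next grid point $t'\ge t$, we have $\omega_k(t)\le2\omega_{k-1}(t')$ for $1\le k\le n$. Other values of $t$ do not contribute to $[\xi]$.
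\end{proof}

\begin{prop}\label{prop:ident}
If $g$ is an $\mf_s$-measurable random variable in $C(\mt)$, then $u(t)=S_{s,t}g$ is a strong solution on $(s,T]$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:S}, $u(t)$ is a Borel function of $g$ and $\xi(\cdot\wedge t)$, so $u$ is adapted. Let $t_0<t$ be close to each other in a compact subset of $(s,T]$, and let $r=\xi(t)-\xi(t_0)$. By \eqref{eq:U}, $U(t)=u(t_0)+(t-t_0)\cL u(t_0)+o(t-t_0)$ in every $C^k$. We expand $u(t)=T_rU(t)$ in $r$ and use $|r|^3=o(t-t_0)$. This gives, uniformly,
\[
u(t)-u(t_0)=(t-t_0)\cL u+rH+\tfrac12r^2\,w\cdot\D^2u\,w+o(t-t_0),
\]
with the coefficients evaluated at time $t_0$. Summing over partitions whose mesh tends to zero we obtain \eqref{eq:ito}.
\end{proof}

\section{Pathwise uniqueness}\label{sec:unique}

\subsection{It\^o formula}

Let $\zeta$ have the path regularity of Definition \ref{def:sol}, and let $\dif\zeta=f\,\dif t+h\,\dif W$ with $f\in L^2_tL^2_x$ and $h\in L^2_tH^1_x$ almost surely. Let $G\in C^2$ be periodic in $x$, or vanish for large $|x|$. Integrals are over $\mt$ or $\R^N$, respectively. Evaluating $G$ at $(x,\zeta,\nabla\zeta,t,\xi)$ we have
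\begin{equation}\label{eq:gen}
\begin{split}
\dif\int G\,\dif x={}&\int\Big(G_t+(G_u-\diver G_q)f+\frac12\D^2G(\gamma,\gamma)\Big)\dif x\,\dif t\\
&+\int\D G\cdot\gamma\,\dif x\,\dif W,
\end{split}
\end{equation}
where $\gamma=(h,\nabla h,\sqrt\rho)$ and $\D$ acts on $(u,q,r)$.

To see this, mollify $\zeta$ in space, apply It\^o's formula at each $x$, integrate, and move the gradient off $f$. The mollifications of $\D^2\zeta$, $f$, $h$ and $\nabla h$ converge in $L^2_{t,x}$. The derivatives of $G$ stay bounded and converge in measure. So the drift converges almost surely, and the stochastic integral converges uniformly in probability.

We shall use the vector field
\[
V=b-\diver a=vw-Aw,\qquad\text{for which}\quad\diver V=\cR .
\]

\begin{lemma}\label{lem:ito}
For a strong solution $u$ and $F=G(J,t,\xi)$ with $G$ as above,
\[
\dif\int F=\int\Big(\cP F+\Big(\frac\rho2-1\Big)\cR F-\rho v\,\cD F+\frac\rho2\cD^2F\Big)\dif t+\sqrt\rho\int(\cD F-vF)\,\dif W .
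\]
\end{lemma}

\begin{proof}
At a fixed time, the coefficients here and in \eqref{eq:gen} are continuous under $H^2$ convergence with bounded gradients. So it suffices to compare them for a smooth function $u$. The drift in \eqref{eq:gen} is then a sum of two terms.

The first is the time derivative of $\int F$ when $\partial_tu=\cL u$ and $\xi$ is frozen. By \eqref{eq:lin} it equals $\int(\cP F+V\cdot\nabla F)=\int(\cP F-\cR F)$.

The second is $\rho/2$ times the second derivative of $\int F$ along $r\mapsto(T_ru,\xi+r)$. The coefficient of $\dif W$ is $\sqrt\rho$ times the first derivative. Along this curve $\partial_rF=w\cdot\nabla F+\cD F$ and $\partial_rw=Aw$, so $\partial_rv=w\cdot\nabla v+|A|^2$. Hence
\[
\partial_r\int F=\int(\cD F-vF),\qquad\partial_r^2\int F=\int(\cD^2F-2v\,\cD F+\cR F).\qedhere
\]
\end{proof}

\subsection{Comparison}

\begin{prop}\label{prop:mp}
Let $u$ be a strong solution. Almost surely $(u,\xi)$ satisfies the maximum principle on $[s,T]$ for every $s>0$. Consequently $\nabla u$ is continuous on $\mt\times(0,T]$.
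\end{prop}

\begin{proof}
\emph{Step 1.} Let $I\ge0$ be a continuous It\^o process with drift $\mathfrak d$, and fix $t_1>0$. Stop $\mathbf 1_{\{I(t_1)=0\}}I$ when $\int_{t_1}^t\mathfrak d_+$ becomes positive. This gives a nonnegative local supermartingale starting from zero. So, almost surely, if $I(t_1)=0$ and $\mathfrak d\le0$ a.e.\ on some interval $(t_1,t_2)$, then $I=0$ on that interval.

We fix an event of full probability on which this holds for all rational $t_1$ and all
\[
I=\int\chi\,\Phi\,\dif x,\qquad\Phi=\Theta(y,z,\nabla u,t)_+^m\,e^{M|\nabla u|^2/2}.
\]
Here $\Theta$ is a polynomial with rational coefficients, and $m\ge3$ and $M$ are integers. The function $\chi\ge0$ runs through a countable family that contains a smooth cut-off for each pair of strictly nested rational balls.

\emph{Step 2.} Fix a path in this event, with $|\nabla u|\le L$ on $[s,T]$. Let $F$ and $B\times(t_1,t_2)$ be as in the maximum principle. After adding $\kappa(|\nabla u|^2-L^2-1-t)$ with small $\kappa>0$, we have $F\le-\kappa$ near the parabolic boundary and $\cP F\le-\kappa(1+2\lambda|\D^2u|^2)$. In general $|\cP F|\le C\|\Theta\|_{C^2}(1+|\D^2u|^2)$, with the norm taken on a compact set. By approximation we may therefore assume that $\Theta$ is a rational polynomial.

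Write $\Psi=e^{M|\nabla u|^2/2}$ and $e=\nabla\log\Psi=M\D^2u\nabla u$. The chain rule and $\cP F\le0$ give
\begin{align*}
\cP\Phi&\le-\Psi\Big(m(m-1)F_+^{m-2}|\nabla F|_a^2+2mF_+^{m-1}\nabla F\cdot ae+F_+^m|e|_a^2\Big)-M\lambda|\D^2u|^2\Phi\\
&\le\Big(\frac{M^2L^2}{m-1}-M\lambda\Big)|\D^2u|^2\Phi .
\end{align*}
Since $|\cR|\le N|\D^2u|^2$, we get $\cP\Phi+(\rho/2-1)\cR\Phi\le0$ by choosing first $M$ and then $m$ large. Take $\chi$ supported in $B$ and equal to one on a ball outside of which $F\le0$. As $\cD\Phi=0$, Lemma \ref{lem:ito} shows that $I$ has nonpositive drift on $(t_1,t_2)$. Also $I$ vanishes at times close to $t_1$. By Step 1 it vanishes on $(t_1,t_2)$, that is, $F\le0$. The last assertion follows from Proposition \ref{prop:holder}.
\end{proof}

\begin{thm}\label{thm:unique}
If $u$ is a strong solution and $s>0$, then almost surely $u(t)=S_{s,t}u(s)$ for all $t\in[s,T]$.
\end{thm}

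\begin{proof}
Let $\eps>0$, $\bar u=S_{s,\cdot}u(s)+\eps$ and $\zeta=u-\bar u$. For $s'>s$ we show that $\zeta\le0$ on $[s',T]$, almost surely on the event $\{\zeta(s')\le0\}$. Letting $s'\downarrow s$ and $\eps\to0$ then gives one inequality, and the other follows by symmetry.

Fix $\Lambda\ge1$, and let $\theta\in(0,1]$ be chosen below. Let $\tau\le T$ be the infimum of the times $t\ge s'$ at which $\|\bar u(t)\|_{C^2}>\Lambda$, or at which $\zeta>0$ and $|\nabla\zeta|>\theta$ at some point. Put $\bar w=w(\nabla\bar u)$, $\bar a=a(\nabla\bar u)$ and $\hat a=\bar a+\frac\rho2\bar w\otimes\bar w$. We have $\dif\zeta=f\,\dif t+h\,\dif W$, where before time $\tau$ and on $\{\zeta>0\}$
\[
f=\hat a:\D^2\zeta+O(E),\quad h=\sqrt\rho\,\bar w\cdot\nabla\zeta+O(|\nabla\zeta|^2),\quad\nabla h=\sqrt\rho\,\D^2\zeta\,\bar w+O(E).
\]
Here $E=|\nabla\zeta|(1+|\D^2\zeta|)$, and constants depend only on $N,\rho,\Lambda$. Set
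\[
I_0=\int\zeta_+^4,\quad I_1=\int\zeta_+^4|\nabla\zeta|^2,\quad X=\int\zeta_+^2|\nabla\zeta|^2,\quad Y=\int\zeta_+^4|\D^2\zeta|^2 .
\]
By \eqref{eq:gen} and an integration by parts, the drift of $I_0$ is at most
\[
-12\int\zeta_+^2\,\nabla\zeta\cdot\bar a\nabla\zeta+C\int\big(\zeta_+^3E+\zeta_+^2|\nabla\zeta|^3\big)\le-(c-C\theta)X+C(Y+I_0).
\]
The drift of $I_1$ equals $\int\zeta_+^4(-2\Delta\zeta\,\hat a:\D^2\zeta+\rho|\D^2\zeta\,\bar w|^2)$, up to an error bounded by
\[
C\int\big(\zeta_+^4E(1+|\D^2\zeta|)+\zeta_+^3|\nabla\zeta|E+\zeta_+^2|\nabla\zeta|^4\big)\le C\theta(X+Y+I_0).
\]
In the sense of distributions, $\zeta_{kk}\zeta_{ij}-\zeta_{ik}\zeta_{jk}=\partial_k(\zeta_k\zeta_{ij})-\partial_i(\zeta_k\zeta_{jk})$. So we may replace $\Delta\zeta\,\hat a:\D^2\zeta$ by $\hat a:(\D^2\zeta)^2$, with an error of the same size. The terms with $\rho$ then cancel, and the drift of $I_1$ is at most $-cY+C\theta(X+Y+I_0)$.

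Choose $M$ large and then $\theta$ small, so that $I=I_0+MI_1$ has drift at most $CI$. On $\{\zeta(s')\le0\}$ the process $e^{-Ct}I$, stopped at $\tau$, is a nonnegative local supermartingale starting from zero. Hence $\zeta\le0$ on $[s',\tau]$.

Suppose there were points $(x_n,t_n)\to(x,\tau)$ with $\zeta>0$ and $|\nabla\zeta|>\theta$. Then $x$ would be a maximum point of $\zeta(\tau)$, while $|\nabla\zeta(x,\tau)|\ge\theta$ by Proposition \ref{prop:mp}. This is impossible. Thus $\tau=T$ unless $\|\bar u\|_{C^2}$ exceeds $\Lambda$ on $[s',T]$. It remains to let $\Lambda\to\infty$.
\end{proof}

\section{Initial data in the critical space}\label{sec:crit}

For $g\in\cX$ put
\[
\vartheta(g,r)=r+\inf_{\phi\in C^\infty(\mt)}\big(\|g-\phi\|_\cX+r\|\nabla\phi\|_\infty\big).
\]
This function is $1$-Lipschitz in $g$. It tends to $0$ as $r\to0$, because smooth functions are dense in $\cX$.

\begin{prop}\label{prop:crit}
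For $s\ge0$ and $r\in(0,1]$ with $s+r^2\le T$ there is a finite random variable $Z_{s,r}$, whose law does not depend on $s$ and $r$, such that almost surely
\[
\|S_{s,s+r^2}g-(g)_r\|_\infty\le Z_{s,r}\,\vartheta(g,r)\qquad\text{for all }g\in C(\mt).
\]
\end{prop}

\begin{proof}
By symmetry it suffices to bound $S_{s,s+r^2}g-(g)_r$ from below. We show that a low value of the solution forces low values of $g$ on a Cantor set of positive dimension. In Steps 1 and 2 we rescale to $s=0$ and $r=1$, which preserves the law of the increments of $\xi$. The rescaled solution is called $u$.

\emph{Step 1: Branching.} For $k\ge1$ let $\ell=8^{-k}$ and $h=3\sqrt N\ell$, and consider the event
\[
\osc_{[0,\ell^2]}\xi\le\frac h3,\qquad\xi-\xi(\ell^2)>-\frac h3\ \text{ on }[\ell^2,2\ell^2],\qquad\xi(2\ell^2)-\xi(\ell^2)\ge4h .
\]
Its probability is positive and independent of $k$. Brownian scaling is ergodic, so the indices $k_1<k_2<\dots$ for which it occurs have positive density. Thus $\Lambda=\sup_jk_j/j$ is almost surely finite. Write $\ell_j,h_j$ for the corresponding scales.

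We apply \eqref{eq:ball} on $[\ell_j^2,2\ell_j^2]$ with the radii $h_j$ and $h_j/3$, and then \eqref{eq:speed} with $\delta(2\ell_{j+1}^2,\ell_j^2)\le h_j$. For each point $x'$ this yields two points
\[
x'_\pm\in\bar B_{2h_j}(x'\pm4h_je_1)\quad\text{with}\quad u(x'_\pm,2\ell_{j+1}^2)\le u(x',2\ell_j^2)+2h_j .
\]

\emph{Step 2: The Cantor set.} Given $x$, use \eqref{eq:speed} to find a point within distance $\delta(0,1)$ at which $u(\cdot,2\ell_1^2)\le u(x,1)+\delta(0,1)$. Starting there, Step 1 generates a binary tree. Two siblings of generation $j$ are at least $4h_j$ apart. The descendants of each stay within $6\sum_{i>j}h_i<h_j$ of it.

Let $\mu$ be the law of the limit point of a uniformly chosen branch, and let $R=\delta(0,1)+3\sqrt N$. Then $\mu$ is supported in $B_R(x)$, and by the continuity of $u$
\begin{equation}\label{eq:cantor}
u(x,1)\ge\int u(\cdot,0)\,\dif\mu-R .
\end{equation}
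A ball of radius less than $h_j$ has $\mu$-measure at most $2^{-j}$, and $h_j\ge8^{-\Lambda j}$. Hence every ball of radius $\varrho$ has measure at most $2\varrho^\gamma$, where $\gamma=1/(3\Lambda)$.

\emph{Step 3: A trace inequality.} For $f\in C\cap W^{1,N}_{\mathrm{loc}}$ we claim that
\begin{equation}\label{eq:trace}
\Big|\int f\,\dif\mu-(f)_1(x)\Big|\le C(N,R,\gamma)\|\nabla f\|_{L^N(B_R(x))}.
\end{equation}
We may assume that $f$ is smooth. By \cite[Lemma 7.16]{GT}, for $y\in B_R(x)$,
\[
|f(y)-(f)_1(x)|\le C\int_{B_R(x)}|y-y'|^{1-N}|\nabla f(y')|\,\dif y' .
\]
Let $N'$ be the exponent conjugate to $N$. The function $y'\mapsto\mu(B_\varrho(y'))$ has integral $C\varrho^N$ and is bounded by $2\varrho^\gamma$. So its $L^{N'}$ norm is at most $C\varrho^{N-1+\gamma/N}$. Summing over dyadic $\varrho\le4R$, we see that $\int|y-\cdot|^{1-N}\dif\mu(y)$ is bounded in $L^{N'}(B_R(x))$. H\"older's inequality gives \eqref{eq:trace}.

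Finally write $g=\phi+g_1+g_2$ with $\phi$ smooth, $g_1$ continuous and $g_2\in W^{1,N}$. Then $g_2$ is continuous as well. We scale \eqref{eq:cantor} back and apply \eqref{eq:trace} to $g_2(r\,\cdot)$. The $L^N$ norm of the gradient is invariant under this dilation, so
\[
S_{s,s+r^2}g-(g)_r\ge-Rr-2Rr\|\nabla\phi\|_\infty-2\|g_1\|_\infty-C(N,R,\gamma)\|\nabla g_2\|_{L^N(\mt)} .
\]
The quantities $R$ and $\gamma$ depend only on the rescaled path.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $g_n$ be mollifications of $u_0$, so that $g_n\to u_0$ in $\cX$, and let $u_n=S_{0,\cdot}g_n$. By \eqref{eq:contr} and Proposition \ref{prop:crit}, for $r^2\le\min\{\tau,1\}$,
\begin{equation}\label{eq:cauchy}
\sup_{t\ge\tau}\|u_n(t)-u_m(t)\|_\infty\le\|(g_n-g_m)_r\|_\infty+Z_{0,r}\big(\vartheta(g_n,r)+\vartheta(g_m,r)\big).
\end{equation}
As $n,m\to\infty$ the right side tends to $2Z_{0,r}\vartheta(u_0,r)$, which tends to $0$ in probability as $r\to0$. Hence $u_n$ converges almost surely, locally uniformly in $t>0$. The limit satisfies $u(t)=S_{s,t}u(s)$ for $s>0$. By Propositions \ref{prop:S} and \ref{prop:ident} it is a strong solution with paths in $C((0,T];C^\infty)$. It also satisfies $\|u(r^2)-(u_0)_r\|_\infty\le Z_{0,r}\vartheta(u_0,r)$. This gives \eqref{eq:init}, and it extends \eqref{eq:cauchy} to data in $\cX$, which proves (iii).

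If $\bar u$ is another strong solution with \eqref{eq:init}, then by Theorem \ref{thm:unique} and \eqref{eq:contr}
\[
\sup_{t\ge r^2}\|u(t)-\bar u(t)\|_\infty\le\|u(r^2)-\bar u(r^2)\|_\infty\to0\quad\text{in probability}.
\]
This completes the proof of (i).

Let $\bar u$ be as in (ii). By Theorem \ref{thm:unique} and Proposition \ref{prop:crit}, for $s,\eps,M>0$,
\[
\PP\big(\|\bar u(s+r^2)-(\bar u(s))_r\|_\infty>\eps\big)\le\PP(Z_{s,r}>M)+\PP\big(\vartheta(\bar u(s),r)\ge\eps/M\big).
\]
Letting $s\to0$, $r\to0$ and $M\to\infty$, in this order, we obtain \eqref{eq:init} for $\bar u$.

The stochastic viscosity solution is the uniform limit of the solutions of \eqref{eq:reg} along smooth uniform approximations of the path and the datum \cite{LS1,LS2}. So (iv) follows from Proposition \ref{prop:S}, applied to mollifications.
\end{proof}

\section{Initial data of finite energy}\label{sec:energy}

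\subsection{Estimates}

That gradient energies can be supermartingales was shown in \cite{DHR} for $\rho=1$. To reach the range \eqref{eq:range} we need a substitute for the Gauss--Bonnet argument of \cite{HRR} in higher dimensions. Weighted identities of a similar kind are used in \cite{WZ}.

Let $\sigma=|w|^2=1-H^{-2}$ and
\[
f(\sigma)=\int_0^1(1-\theta\sigma)^{-p/2}\,\dif\theta .
\]
Then $f+\sigma f'=H^p$ and $0\le f\le\min\{H^p,2H^{p-1}\}$. Where $w\ne0$, take an orthonormal basis with $e_N=w/|w|$. The upper left $(N-1)\times(N-1)$ block $A'$ of $A$ is symmetric, and $|A'|\le|A|$. We put $\cR'=(\tr A')^2-|A'|^2$, and $\cR'=0$ where $w=0$. Then $-|A|^2\le\cR'\le(N-2)_+|A|^2$. In this basis
\[
V\cdot\nabla\sigma=2w\cdot(vA-A^2)w=2\sigma\Big(A_{NN}\tr A'-\sum_{i<N}A_{Ni}A_{iN}\Big)=\sigma(\cR-\cR')
\]
and $V\cdot\nabla u=H\sigma\tr A'$. Since $\diver V=\cR$, it follows that
\begin{equation}\label{eq:null}
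H^p\cR=\diver(fV)+(H^p-f)\cR',\qquad|fV\cdot\nabla u|\le CH^p|A| .
\end{equation}
Moreover $\cP H=-H|A|^2$, so that
\[
\cP H^p=-pH^pQ,\qquad Q:=|A|^2+(p-1)|\nabla\log H|_a^2 .
\]
By Lemma \ref{lem:ito}, the drift of $\int H^p$ is
\begin{equation}\label{eq:drift}
\mathfrak d(u)=\int H^p\Big(-pQ+\Big(\frac\rho2-1\Big)\cR\Big)=\int\Big(-pH^pQ+\Big(\frac\rho2-1\Big)(H^p-f)\cR'\Big).
\end{equation}
For the rest of this section we assume \eqref{eq:range}. The last integrand is then at most $-c_0H^pQ$, where
\[
c_0=p-\max\{0,\,1-\rho/2,\,(N-2)(\rho/2-1)\}>0 .
\]

\begin{lemma}\label{lem:local}
Let $u$ be a strong solution and let $\eta=\eta(u,t)$ be smooth. The drift of $\int\eta^2H^p$ is at most
\[
-\frac{c_0}2\int\eta^2H^pQ+C\int\big(|\eta\eta_t|+|\eta\eta_{uu}|+\eta_u^2\big)H^p .
\]
\end{lemma}

\begin{proof}
Let $\psi=\eta^2$ and $F=\psi H^p$. Then $\cD F=\psi_uH^{p-1}$ and $\cD^2F=\psi_{uu}H^{p-2}$. Since $\cP u=2\nabla u\cdot a\nabla\log H$ and $|\nabla u|_a^2=\sigma\le1$,
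\[
\cP F=-p\psi H^pQ+H^p\big(\psi_t-\sigma\psi_{uu}-2(p-1)\psi_u\,\nabla u\cdot a\nabla\log H\big).
\]
We insert this and \eqref{eq:null} into Lemma \ref{lem:ito} and integrate $\psi\diver(fV)$ by parts. All terms containing $\psi_u$ are bounded by $C|\eta\eta_u|H^pQ^{1/2}$, and Young's inequality gives the claim.
\end{proof}

Let $\mathcal B$ be a bounded subset of $L^p(\Omega;W^{1,p})$ consisting of $\mf_0$-measurable continuous data. Let $u=S_{0,\cdot}g$ with $g\in\mathcal B$.

\begin{lemma}\label{lem:cont}
The solution $u$ satisfies \eqref{eq:weak} and \eqref{eq:energy} with $u_0=g$. For smooth $\varphi$, the variable $\langle u(t)-g,\varphi\rangle$ is bounded in probability and tends to $0$ in probability as $t\to0$, both uniformly in $g\in\mathcal B$.
\end{lemma}

\begin{proof}
Suppose first that $g$ is smooth. For $s>0$ the process $\int H^p+c_0\int_s^t\int H^p|A|^2$ is a nonnegative local supermartingale on $[s,T]$. As $s\to0$, its initial value tends to $\int H(\nabla g)^p$ by \eqref{eq:t0}. This value is dominated by the $\mf_0$-measurable variable $\|H(\nabla g)\|_\infty^p$. So the process is a supermartingale also for $s=0$, which gives \eqref{eq:energy}. For general $g$ we mollify and use Proposition \ref{prop:S} and Fatou's lemma.

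The drift in \eqref{eq:ito} equals $\frac\rho2\Delta u+(1-\frac\rho2)Hv$. With $Y=\sup_t\int H$, the two time integrals in \eqref{eq:weak} are bounded by
\[
C_\varphi\Big(tY+\Big(tY\int_0^T\!\!\int H|A|^2\Big)^{1/2}\Big).
\]
The stochastic integral has quadratic variation at most $C_\varphi tY^2$. Together with \eqref{eq:energy} and the continuity of $u$ at $t=0$, this proves the remaining assertions.
\end{proof}

The next step is a stochastic De Giorgi iteration; see \cite{HWW} for this method in the case of uniformly parabolic equations.

\begin{prop}\label{prop:bounded}
For every $\tau\in(0,T)$ the variable $\sup_{t\ge\tau}\|u(t)\|_\infty$ is bounded in probability, uniformly in $g\in\mathcal B$.
\end{prop}

\begin{proof}
For $N=1$ this follows from $W^{1,1}\subset C$ and \eqref{eq:speed}. Let $N\ge2$ and fix a height $h$. Put
\[
\Sigma_k=\{(u,t):|u-h|<1+2^{-k},\ t>\tau(1-2^{-k})\},\qquad m_k=\int_0^T\!\!\int\mathbf 1_{\Sigma_k}(u,t)H^p .
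\]
Take a smooth $\eta$ with values in $[0,1]$ and support in $\Sigma_k$, equal to one on $\Sigma_{k+1}$, such that $|\eta_t|+|\eta_{uu}|+\eta_u^2\le C4^k$. Let $\phi=\eta H^{(p-1)/2}$, let $\dif\mu=H\,\dif x$ be the area measure, and set
\[
Y_k=\sup_t\int\phi^2\,\dif\mu+\int_0^T\!\!\int\big(|\nabla\phi|_a^2+v^2\phi^2\big)\dif\mu\,\dif t .
\]
We use Lemma \ref{lem:local}, stop when the time integral defining $m_k$ exceeds $\alpha$, and apply the maximal inequality for nonnegative local martingales. This gives
\begin{equation}\label{eq:leng}
\PP(Y_k>M,\ m_k\le\alpha)\le C4^k\alpha/M\qquad\text{for all }\alpha,M>0.
\end{equation}

The length of the tangential gradient on the graph is $|\nabla\cdot|_a$. The Michael--Simon inequality \cite{MS} thus reads
\[
\|\psi\|_{L^{N/(N-1)}(\mu)}\le C_N\int(|\nabla\psi|_a+|v|\psi)\,\dif\mu
\]
for compactly supported $\psi\ge0$. Applied to $\phi^2$ times a cut-off in $x$, it gives on the torus
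\[
\|\phi^2\|_{L^{N/(N-1)}(\mu)}\le C\int\big(|\nabla\phi|_a^2+v^2\phi^2+\phi^2\big)\dif\mu .
\]
By H\"older's inequality we obtain first $\int_0^T\!\int\phi^{2+2/N}\dif\mu\,\dif t\le CY_k^{1+1/N}$, and then
\[
m_{k+1}\le\int_0^T\!\!\int\phi^2\,\dif\mu\,\dif t\le CY_k\,m_k^{1/(N+1)} .
\]
Let $\alpha_k=\alpha\,16^{-(N+1)k}$. By \eqref{eq:leng},
\[
\PP(m_{k+1}>\alpha_{k+1},\ m_k\le\alpha_k)\le C4^k\alpha_k^{1+1/(N+1)}/\alpha_{k+1}\le C4^{-k}\alpha^{1/(N+1)} .
\]
If $m_k\to0$, then $u$ omits the value $h$ on $\mt\times[\tau,T]$. Hence $u$ takes this value with probability at most $\PP(m_0>\alpha)+C\alpha^{1/(N+1)}$, where $C$ does not depend on $h$ and $g$.

For $h=4n,4n+4,\dots,8n-4$ the sets $\Sigma_0$ are disjoint. By \eqref{eq:energy}, one of these heights has $\E m_0\le C/n$. Take this $h$ and $\alpha=n^{-1/2}$. Then $u$ omits $h$ with probability tending to one as $n\to\infty$, uniformly in $g$. In that case, by connectedness, either $u<8n$ on $\mt\times[\tau,T]$ or $\int u(T)>4n$. The second event has uniformly small probability by Lemma \ref{lem:cont}. The lower bound is symmetric.
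\end{proof}

\subsection{Compactness and identification of the limit}

We approximate monotonically, so that the probability space need not be changed.

\begin{proof}[Proof of Theorem \ref{thm:energy}]
The equation commutes with adding $\mf_0$-measurable constants. Subtracting the mean, we may assume $u_0\in L^p(\Omega;W^{1,p})$. Choose mollifications $g_j$ within $2^{-j}$ of $u_0$ in this space. For $j\ge k$ the Lipschitz function $g_{k,j}=\max\{g_k,\dots,g_j\}$ is then within $C2^{-k}$ of $u_0$. By \eqref{eq:contr}, $u_{k,j}=S_{0,\cdot}g_{k,j}$ increases in $j$ and decreases in $k$.

A monotone sequence of random variables that is bounded in probability is almost surely bounded. We apply this to the maxima and minima over $\mt\times[\tau,T]$, using Proposition \ref{prop:bounded}. It follows that the limits
\[
u_k=\lim_{j\to\infty}u_{k,j},\qquad u=\lim_{k\to\infty}u_k
\]
exist and are bounded on these sets. By Theorem \ref{thm:apriori}, restarted at time $\tau$, and by \eqref{eq:speed}, both limits hold in $C((0,T];C^\infty)$ almost surely. Hence $u(t)=S_{s,t}u(s)$ for $s>0$, and $u$ is a strong solution.

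Fatou's lemma gives \eqref{eq:energy}. The uniformity in Lemma \ref{lem:cont} gives $\langle u(s),\varphi\rangle\to\langle u_0,\varphi\rangle$ in probability as $s\to0$. We obtain \eqref{eq:weak} by testing \eqref{eq:ito} on $[s,t]$ and letting $s\to0$.

Let $p>1$. By \eqref{eq:energy}, the norm of $(1,\nabla u(t))$ in $L^p(\Omega\times\mt;\R^{N+1})$ is at most that of $(1,\nabla u_0)$. By the previous paragraph, the former converges weakly to the latter as $t\to0$. Uniform convexity gives strong convergence. The means converge in probability, so $u(t)\to u_0$ in $W^{1,p}$ in probability. For $p\ge N$ the last assertion follows from Theorem \ref{thm:main}(iii).
\end{proof}

\section{Counterexamples}\label{sec:counter}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(i)]
Take a nonzero $\psi\in C_c^\infty((0,1/2))$ and put $g(\varrho)=\int_\varrho^\infty\psi^4$. Let $u_0$ be the periodic extension of $Mg(|x|)$. Then
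\[
|A'|^2=(N-1)\frac{\sigma}{|x|^2},\quad\cR'=(N-2)|A'|^2,\quad0\le Q-|A'|^2\le C\frac{(Mg'')^2}{H^4}.
\]
Since $(g'')^2\le C|g'|^{3/2}$, we have $H^p(Q-|A'|^2)\le CM^{1/2}H^{p-5/2}=o(M^p)$, uniformly as $M\to\infty$. Also $f\le2H^{p-1}=o(M^p)$. So by \eqref{eq:drift}
\[
M^{-p}\,\mathfrak d(u_0)\to(N-1)\Big((N-2)\Big(\frac\rho2-1\Big)-p\Big)\int\frac{|g'(|x|)|^p}{|x|^2}\,\dif x>0 .
\]
Fix $M$ with $\mathfrak d(u_0)>0$. The functional $\mathfrak d$ is continuous on $C^2$. Hence it is positive along the solution with $\xi=0$ on some interval $[t_1,t_2]\subset(0,T]$.

Choose $K$ with $\PP([\xi]\le K)>0$. By separability, for each $\eps>0$ some subset of $\{[\xi]\le K\}$ of uniform diameter at most $\eps$ has positive probability. If $\xi'$ is an independent copy of $\xi$, then $(\xi-\xi')/\sqrt2$ has the law of $\xi$. Therefore $\PP(\|\xi\|_\infty\le\eps,\,[\xi]\le2K)>0$. By the continuity in Proposition \ref{prop:S}, the drift $\mathfrak d(u(t))$ is positive on $[t_1,t_2]$ with positive probability. This is impossible for a supermartingale.
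\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(ii)]
The data consist of spikes on lattices of many scales, which the noise inflates until they merge. Let $N\ge2$, $\rho\ge8N^2$ and, for $k\ge1$,
\[
\Gamma=32N,\quad r_k=\Gamma^{-k},\quad\Lambda_k=16r_k\Z^N,\quad s_k=r_k^2/\rho,\quad t_k=(N+1)s_k .
\]
Note that $t_{k+1}<s_k$.

\emph{Step 1: The data.} The set $Q_k=\Lambda_k+(-4r_k,4r_k)^N$ has measure $2^{-N}$ in $\mt$. Up to null sets, $Q_1,\dots,Q_k$ are unions of cubes of the grid $4r_k\Z^N$, and the period of $Q_{k+1}$ divides $4r_k$. So the $Q_k$ are independent under Lebesgue measure. Take smooth periodic $0\le\chi_k\le1$ supported in $Q_k$, equal to one within distance $3r_k$ of $\Lambda_k$, with $|\nabla\chi_k|\le C\Gamma^k$. Put $M=2^{N/p}$ and
\[
g_n=(4\Gamma)^{-n}\prod_{k=1}^n\big(1+(M-1)\chi_k\big).
\]
Then $g_n+|\nabla g_n|\le C4^{-n}\prod_{k\le n}(1+(M-1)\mathbf 1_{Q_k})$. By independence,
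\[
\|g_n\|_{W^{1,p}}\le C4^{-n}(1+2^{-N}M^p)^{n/p}\le C2^{-n}.
\]

\emph{Step 2: Good scales.} Call $k$ good if
\[
\osc_{[0,s_k]}\xi\le\frac{r_k}2,\qquad\xi-\xi(s_k)>-\frac{r_k}4\ \text{ on }[s_k,t_k],\qquad\xi(t_k)-\xi(s_k)\ge8\sqrt N\,r_k .
\]
By scaling and the reflection principle, this has probability
\[
\pi_N=\PP\Big(\osc_{[0,1]}B\le\frac12\Big)\,\PP\Big(8\sqrt N\le B_N<8\sqrt N+\frac12\Big)\ge\frac c{\sqrt N},
\]
where $B$ is a standard Brownian motion and $c>0$ is absolute. By ergodicity the good indices have density $\pi_N$ almost surely.

Let $k$ be good. Since $\rho\ge8N^2$, we have $\delta(0,s_k)\le r_k$ and $2N(t_k-s_k)/r_k\le r_k/4$. Every point $x$ lies within $8\sqrt Nr_k$ of some $x'\in\Lambda_k$. So \eqref{eq:ball}, with the radii $r_k$ and $r_k/2$, gives
\begin{equation}\label{eq:merge}
u_n(x,t_k)\ge\min_{\bar B_{r_k}(x')}u_n(\cdot,s_k)-r_k .
\end{equation}

\emph{Step 3: Blow-up.} Fix $(x,t)$ with $t>0$, and let $\mathcal G_n$ be the set of good $k\le n$ with $t_k<t$. We go backwards in time from $(x,t)$. On the intervals $[s_k,t_k]$ with $k\in\mathcal G_n$ we use \eqref{eq:merge}, and on the remaining intervals we use \eqref{eq:speed}. We arrive at a point $x_*$ with
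\[
g_n(x_*)\le u_n(x,t)+\delta(0,t)+2\sum_kr_k .
\]
For $k\in\mathcal G_n$, the point reached at time $s_k$ is within $r_k$ of $\Lambda_k$. Afterwards it moves by at most $r_k+10\sqrt N\sum_{i>k}r_i\le2r_k$. Hence $\chi_k(x_*)=1$, and
\[
\min_xu_n(x,t)\ge(4\Gamma)^{-n}M^{|\mathcal G_n|}-\delta(0,t)-1 .
\]
Since $|\mathcal G_n|/n\to\pi_N$, the right side tends to infinity if $c\sqrt N/p>\log_2(128N)$. This holds for all $N\ge N_0(p)$.
\end{proof}

\end{document}
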